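# Exact ground-state energy of a Richardson-Gaudin integrable BCS model at finite size

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the ground state of the anisotropic Richardson-Gaudin BCS model, which generalizes the closed and open $p+ip$ models, for any number of levels $L$ and any attractive coupling. The quadratic relations for the conserved operator eigenvalues are recast as an exact equation for a measure on a half-line. Apart from explicit exceptional parameters, this equation has exactly one positive solution, and its total mass gives the exact ground-state energy. We then prove that the ground-state eigenvalues differ from the known continuum solution by $O(1/L)$, uniformly across the phase transition.

## 1 Introduction

The closed $p+ip$ pairing Hamiltonian [1] stays integrable when it exchanges particles with an environment [2]. Skrypnyk [3] and Claeys et al. [4] found an anisotropic generalization of both models. Its conserved operator eigenvalues (COE) obey $L$ quadratic equations, of a type going back to Babelon and Talalaev [5]. These equations have $2^L$ solutions, and they do not indicate which one is the ground state.

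Extending their work on the $p+ip$ models [6], Shen, Isaac and Links [7] replaced the quadratic equations by an integral equation for $L\to\infty$ and exhibited a solution. They associated it with the ground state because its energy is the mean-field energy. That argument gives no information at finite $L$, and it does not show that the true COE approach this solution.

Bethe equations for the anisotropic model were later obtained by the modified algebraic Bethe Ansatz [8]. For $s$-wave pairing, formal $1/L$ expansions are given in [9, 10], and Hainzl and Panza [11] proved that the mean-field energy has a bounded error. In other models the ground state is known to be the Bethe state with a particular arrangement of real roots [12, 13]. We know of no such characterization for the present model.

Our objective is to characterize the ground state exactly at every $L$. We show that it is the solution whose COE are interpolated by the Stieltjes transform of a positive measure. This yields an exact energy formula, Bethe equations with real roots only, and convergent upper and lower bounds. It also leads to a proof of the continuum limit of [7] with a uniform rate.

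Several tools are borrowed. The link between Gaudin spectra and differential equations with apparent singularities is standard [5, 14]. We also use Hille's Green transform [15] and the quantum Lee-Yang theorem [16–18]. Bounds from moment positivity follow the matrix-model bootstrap [19], and the contour argument in Sect. 4.2 is modelled on the analysis of loop equations [20].

The Hamiltonian is introduced in Sect. 2, and Sect. 3 collects the mean-field results. The exact solution and its continuum limit are established in Sect. 4. Sect. 5 contains concluding remarks.

## 2 The Hamiltonian

Fix $0\le\beta<\varepsilon_1<\dots<\varepsilon_L$. Put $f_i^\pm=\sqrt{\varepsilon_i\pm\beta}$, $f_i=f_i^+f_i^-$ and $\varepsilon_{ij}=\varepsilon_i-\varepsilon_j$. In terms of spin-1/2 operators, with $\mathcal S^x=\sum_if_i^-S_i^x$ and $\mathcal S^y=\sum_if_i^+S_i^y$, the Hamiltonian is

$$H=\sum_if_iS_i^z+2\gamma\mathcal S^x+2\lambda\mathcal S^y-G\sum_{i\ne j}\big(f_i^-f_j^-S_i^xS_j^x+f_i^+f_j^+S_i^yS_j^y\big).\tag{1}$$

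Here $\gamma,\lambda\in\mathbb R$, and $G>0$ throughout. In the notation of [7], $\varepsilon_i=z_i^2$ and $G=-g$. We write $E_0$ for the lowest eigenvalue of $H$.

A prime on a sum will mean $j\ne i$. It is shown in [3, 4] that $H=\sum_if_iQ_i$, where the operators

$$Q_i=S_i^z+\frac{2\gamma}{f_i^+}S_i^x+\frac{2\lambda}{f_i^-}S_i^y-2G{\sum_j}'\frac{f_i^+f_j^-S_i^xS_j^x+f_i^-f_j^+S_i^yS_j^y+f_j(S_i^zS_j^z-\frac14)}{\varepsilon_{ij}}$$

commute, and that their joint eigenvalues satisfy

$$q_i^2=\frac14+\frac{\gamma^2}{\varepsilon_i+\beta}+\frac{\lambda^2}{\varepsilon_i-\beta}+G{\sum_j}'f_j\frac{q_i-q_j}{\varepsilon_{ij}}+{\sum_j}'\frac{G^2\beta^2}{(f_i^+f_j^-+f_i^-f_j^+)^2}.\tag{2}$$

Complex conjugation and the rotation by $\pi$ about the $z$-axis show that the joint spectrum is even in $\gamma$ and in $\lambda$.

We use the notation

$$F(z)=z^2-\beta^2,\qquad P(z)=\prod_j(z-\varepsilon_j),\qquad V(z)=\frac1{G^2}\Big(\frac{\gamma^2}{z+\beta}+\frac{\lambda^2}{z-\beta}\Big),$$

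$$\kappa=\frac1{2G},\qquad k=\frac{L-1}2-\kappa,\qquad a=\frac{|\lambda|}{G\sqrt{2\beta}},\qquad b=\frac{|\gamma|}{G\sqrt{2\beta}},$$

where $a$ and $b$ are used only for $\beta>0$. With $F_i=F(\varepsilon_i)$, define

$$\Lambda_i=\frac{f_iq_i}G+\frac12{\sum_j}'\frac{F_i-f_if_j}{\varepsilon_{ij}},\qquad\text{so that}\qquad E=G\sum_i\Lambda_i-\frac G2(L-1)\sum_i\varepsilon_i.\tag{3}$$

**Lemma 1.** Equations (2) are equivalent to

$$\frac{\Lambda_i^2}{F_i}-{\sum_j}'\frac{\Lambda_i-\Lambda_j}{\varepsilon_{ij}}=k(k+1-L)+V(\varepsilon_i).\tag{4}$$

Every solution is a joint eigenvalue. Along any line in the parameters $(G,\gamma,\lambda)$, every solution lies on a real-analytic branch of solutions.

**Proof:** Put $s_i=\sum_j'1/\varepsilon_{ij}$ and $\eta_i=\Lambda_i-F_is_i/2$. We have

$$\frac{\beta^2}{(f_i^+f_j^-+f_i^-f_j^+)^2}=\frac{\varepsilon_i\varepsilon_j-\beta^2-f_if_j}{2\varepsilon_{ij}^2},\qquad{\sum_j}'\sum_{l\ne j}\frac{f_jf_l}{\varepsilon_{ij}\varepsilon_{jl}}=\frac12\Big({\sum_j}'\frac{f_j}{\varepsilon_{ij}}\Big)^2-{\sum_j}'\frac{F_j/2+f_if_j}{\varepsilon_{ij}^2},$$

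where the second identity follows by symmetrizing in $j,l$. These turn (2) into

$$\frac{\eta_i^2}{F_i}+{\sum_j}'\frac{\eta_j}{\varepsilon_{ij}}=\kappa^2+V(\varepsilon_i)+\frac34{\sum_j}'\frac{F_i}{\varepsilon_{ij}^2}-\varepsilon_is_i+\frac{L-1}4.$$

The same symmetrization gives

$${\sum_j}'\frac{F_js_j}{\varepsilon_{ij}}=\frac{F_is_i^2}2-\frac32{\sum_j}'\frac{F_i}{\varepsilon_{ij}^2}+2\varepsilon_is_i-\frac{L(L-1)}2.$$

Combining the last two equations, with $k(k+1-L)=\kappa^2-(L-1)^2/4$, gives (4).

For the second claim we count solutions, as in [21]. The relations (2) have leading terms $q_i^2$, so they define an algebra with the $2^L$ square-free monomials as a basis. Let $\ell$ be a linear form. The characteristic polynomials of $\ell(Q)$ and of multiplication by $\ell(q)$ both depend polynomially on $G$. They agree for small $G$, where there are $2^L$ distinct joint eigenvalues. Hence they agree for all $G$, and every solution is a joint eigenvalue.

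The $Q_i$ are Hermitian and affine in $(G,\gamma,\lambda)$. The last claim follows by applying Rellich's theorem [22] to $Q_1,\dots,Q_L$ in turn. Q.E.D.

We also need a consequence of the Lee-Yang theorem [17, 18]. Consider a spin-1/2 Hamiltonian

$$-\sum_{i<j}\sum_{\alpha=1}^3J_{ij}^\alpha S_i^\alpha S_j^\alpha-\sum_i\mathbf h_i\cdot\mathbf S_i$$

with real coefficients. If $J^3_{ij}\ge\max(|J^1_{ij}|,|J^2_{ij}|)$ and $h_i^3>0$ for all $i,j$, then its ground state is non-degenerate. Since $f_i^+\ge f_i^-$, this applies to (1) for $\lambda>0$, with the third axis along $-y$. In particular,

$$E_0\text{ is a real-analytic function of }\lambda\in(0,\infty).\tag{5}$$

Only (5) is used in the proofs. It also follows from Vitali's theorem and the result of Suzuki and Fisher [16] that the partition function has no zeros for $\operatorname{Re}\lambda>0$.

## 3 Mean-field analysis

Take $\gamma,\lambda\ge0$ and $\beta>0$. Up to a bounded constant, the mean-field energy of [7] is

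$$E_{\rm mf}=\min_{\chi_x,\chi_y}\Big[\frac{(\chi_x-2\gamma)^2+(\chi_y-2\lambda)^2}{4G}-\frac12\sum_jR_j\Big],\tag{6}$$

where $R_j=R(\varepsilon_j)$ and

$$R(z)^2=F(z)+\chi_x^2(z-\beta)+\chi_y^2(z+\beta).$$

We may take $\chi_x,\chi_y\ge0$. The bracket in (6) is convex in $(\chi_x^2,\chi_y^2)$, and strictly convex if $\gamma>0$. In that case the minimizer is unique and continuous in the parameters. The roots of $R^2$ are real and at most $\beta$, and we take the branch $R\sim z$ cut between them.

Define

$$h(z)=\kappa+\frac12\sum_j\frac{F_j}{R_j(z-\varepsilon_j)},\qquad\Lambda_{\rm mf}(z)=\frac{FP'}{2P}-Rh.$$

The poles of $\Lambda_{\rm mf}$ at the $\varepsilon_j$ cancel. Minimality in (6) gives the gap equations and a stability condition:

$$\chi_xh(-\beta)=\gamma/G,\qquad\chi_yh(\beta)=\lambda/G,\qquad h(\beta)\ge0.\tag{7}$$

When $\chi_y=0$, the inequality is the second-derivative test. On $\lambda=0$ there is a phase transition at $\chi_y=h(\beta)=0$, beyond which $\chi_y$ is non-zero.

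It follows that

$$\frac{\Lambda_{\rm mf}^2}F-\sum_j\frac{\Lambda_{\rm mf}(z)-\Lambda_{\rm mf}(\varepsilon_j)}{z-\varepsilon_j}=\kappa^2-\frac{L^2}4+V(z).\tag{8}$$

Indeed, the left side equals $R^2h^2/F-F(P'/P)^2/4+\sum_j\Lambda_{\rm mf}(\varepsilon_j)/(z-\varepsilon_j)$. This is rational, it is regular at each $\varepsilon_j$, and it tends to $\kappa^2-L^2/4$ at infinity. By (7), its residues at $\pm\beta$ are those of $V$.

Expanding at infinity gives $\Lambda_{\rm mf}=(L/2-\kappa)z+\Lambda^{\rm mf}_\infty+O(1/z)$, where

$$\Lambda_\infty^{\rm mf}=\frac12\sum_j\Big(\varepsilon_j-\frac{F_j}{R_j}\Big)-\frac\kappa2(\chi_x^2+\chi_y^2)=E_{\rm mf}+\frac12\sum_j\varepsilon_j-\frac{\gamma^2+\lambda^2}G.\tag{9}$$

The second equality uses (7) in the form $\sum_jR_j=\sum_jF_j/R_j+[\chi_x(\chi_x-2\gamma)+\chi_y(\chi_y-2\lambda)]/G$.

Write $f^\pm=\sqrt{z\pm\beta}$ and $f=f^+f^-$. The solution in Proposition 1 of [7], evaluated for the actual levels $\varepsilon_j$, is

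$$q_{\rm mf}(z)=-\frac f{2R}-\frac{\gamma\chi_xf^-}{f^+R}-\frac{\lambda\chi_yf^+}{f^-R}-\frac G2\sum_j\frac{fR_j-f_jR}{(z-\varepsilon_j)R}.$$

Comparing the poles, the $z^2$ terms and the values at $\pm\beta$ shows that

$$R^2h=\kappa\big[F+2\gamma\chi_x(z-\beta)+2\lambda\chi_y(z+\beta)\big]+\frac F2\sum_j\frac{R_j}{z-\varepsilon_j}.$$

Hence $\Lambda_{\rm mf}=fq_{\rm mf}/G+\frac12\sum_j(F-ff_j)/(z-\varepsilon_j)$. Together with (3), this gives

$$\Lambda_i-\Lambda_{\rm mf}(\varepsilon_i)=\frac{f_i}G\big(q_i-q_{\rm mf}(\varepsilon_i)\big)-\frac{\varepsilon_i}2.\tag{10}$$

## 4 Exact form of the quadratic identities

Let $\Omega=\mathbb C\setminus(-\infty,\beta]$. The exact counterpart of (8) is

$$\Lambda'(z)+\frac{\Lambda(z)^2}{F(z)}-\sum_j\frac{\Lambda(z)-\Lambda(\varepsilon_j)}{z-\varepsilon_j}=k(k+1-L)+V(z),\qquad z\in\Omega.\tag{11}$$

At $z=\varepsilon_i$ the derivative cancels the term $j=i$, which leaves (4). We look for solutions of the form

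$$\Lambda(z)=(z-\beta)w(z),\qquad w(z)=k-\int_{(-\infty,\beta]}\frac{\sigma({\rm d}v)}{z-v},\tag{12}$$

where $\sigma$ is a finite positive measure. Its total mass is denoted by $|\sigma|$.

### 4.1 Solution of the exact equation

Our main result is the following.

**Proposition 1.** Let $L\ge1$, $G>0$, $\beta\ge0$ and $\gamma,\lambda\in\mathbb R$.

(i) There is a finite positive measure $\sigma$ such that (12) solves (11) and the values $\Lambda(\varepsilon_i)$ are the variables (3) of a ground state. The ground-state energy is exactly

$$E_0=\frac{\gamma^2+\lambda^2}G-\frac12\sum_j\varepsilon_j-(1+G)\big(k\beta+|\sigma|\big).\tag{13}$$

(ii) Suppose that

$$\beta>0,\quad\text{and either }\gamma\ne0\text{ or }k+a\notin\{0,1,2,\dots\}.\tag{14}$$

Then no other finite positive measure solves (11) and (12).

For $\lambda\neq0$ the ground state in (i) is the only one, by Sect. 2.

**Proof:** Write $x=z+\beta$ and $t=z-\beta$.

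*Step 1. Linearization.* Given a solution of (4), consider

$$(F\varphi')'-\frac{FP'}P\varphi'=\Big[k(k+1-L)+V(z)-\sum_j\frac{\Lambda_j}{z-\varepsilon_j}\Big]\varphi.\tag{15}$$

The exponents at $\varepsilon_i$ are $0$ and $2$, and (4) is the condition that no logarithm occurs. So every solution is holomorphic in $\Omega$. For $\beta>0$, the exponents are $\pm a$ at $\beta$ and $\pm{\rm i}b$ at $-\beta$. At infinity the solutions behave as $z^k$ and $z^{k+2\kappa}$.

Let $\varphi=z^k(1+O(1/z))$ be the smaller solution at infinity. It depends continuously on all parameters. The function $x^{-k}\varphi$ is holomorphic outside $[-\beta,\beta]$, including at infinity, and is real on the rest of the real axis.

Put $w=x\varphi'/\varphi$. Call the solution of (4) *positive* if $\varphi$ has no zeros in $\Omega$ and $\operatorname{Im}w\ge0$ for $\operatorname{Im}z>0$.

For a positive solution, the Herglotz representation gives (12) with $\sigma$ of compact support. Moreover $\Lambda=F\varphi'/\varphi$ solves (11), with $\Lambda(\varepsilon_j)=\Lambda_j$. Conversely, suppose (11) and (12) hold. Then $\exp\int\Lambda/F$ solves (15) and behaves as $z^k$, so it is a multiple of $\varphi$. Thus the measures in question correspond one-to-one to positive solutions of (4).

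Write $\Lambda=kz+\Lambda_\infty+O(1/z)$, so that $\Lambda_\infty=-k\beta-|\sigma|$. The $1/z$ terms of (11) give

$$\sum_j\Lambda_j=(1+2\kappa)\Lambda_\infty+k\sum_j\varepsilon_j+\frac{\gamma^2+\lambda^2}{G^2}.$$

By (3), the energy of any positive solution is therefore the right side of (13). For $\beta>0$, multiplying (11) by $t$ and letting $t\downarrow0$ gives

$$\sigma(\{\beta\})=2\beta a.\tag{16}$$

*Step 2. Positivity is preserved under deformation.* By Hurwitz's theorem, a limit of positive solutions is positive. This includes limits with $\beta\to0$.

Now fix $\beta>0$ and a positive solution satisfying (14). We show that every nearby solution, for nearby $(G,\gamma,\lambda)$, is positive. To do so we examine the boundary of the upper half-plane.

(a) *The interval $(-\beta,\beta)$.* The Wronskian $J=(F/P)\operatorname{Im}(\bar\varphi\varphi')$, evaluated at $v+{\rm i}0$, is constant on this interval.

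Suppose $J=0$ for the given solution. Then $\varphi(v+{\rm i}0)$ and $\varphi(v-{\rm i}0)$ are proportional, so $\varphi$ is an eigenvector of the monodromy at $\beta$. By (16), $t^a\varphi$ is then holomorphic at $\beta$. Its monodromy around $-\beta$ equals its monodromy at infinity, which is multiplication by $e^{2\pi{\rm i}(k+a)}$. The eigenvalues of the monodromy at $-\beta$ are $e^{\pm2\pi b}$. Hence $b=0$ and $t^a\varphi$ is entire. It is then a polynomial of degree $k+a$, which contradicts (14).

So $J\ne0$, and $J$ has the same sign for nearby solutions. For all of them $\varphi(v+{\rm i}0)\neq0$ and

$$\operatorname{Im}w(v+{\rm i}0)=\frac{JP(v)}{(v-\beta)|\varphi(v+{\rm i}0)|^2}>0,\qquad-\beta<v<\beta.\tag{17}$$

(b) *The point $\beta$.* Let $\varphi_+=t^a(1+O(t))$ be the Frobenius solution. Since $J\neq0$, $\varphi$ is not a multiple of $\varphi_+$. Therefore

$$\varphi=\varphi_+\Big(B+A\int^z\frac{P\,{\rm d}\zeta}{F\varphi_+^2}\Big),\qquad A\ne0.$$

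The integrand is $ct^{-2a-1}(1+O(t))$ with $c\ne0$. So the modulus of the integral is at least

$$(|c|-o(1))\int_{|t|}^1\varrho^{-2a-1}{\rm d}\varrho.$$

This tends to infinity as $t\to0$, uniformly for $|\arg t|\le\pi$ and nearby parameters. Hence $\varphi$ has no zeros in a fixed punctured disc about $\beta$. For each solution, the same formula gives $w=-2\beta a/t+o(1/t)$.

(c) *The point $-\beta$.* The Frobenius solutions are $(-x)^{\pm{\rm i}b}g_\pm(x)$, where $g_\pm(0)=1$ and the two series have conjugate coefficients. Define

$$\xi=x\exp\frac{\log g_+-\log g_-}{2{\rm i}b}.$$

The series are analytic in the exponent, so $\xi$ extends continuously to $b=0$. It is a local coordinate on a fixed disc and is real for real $x$. Up to a constant factor,

$$\varphi=(g_+g_-)^{1/2}\,Y(\zeta),\qquad\zeta=\log(-\xi),\qquad Y''=-b^2Y,$$

with $Y$ real on the real axis. Such a $Y$ has only real zeros. For $\operatorname{Im}\zeta<0$ it satisfies

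$$\operatorname{Im}(Y'/Y)\ge0,\qquad|Y'/Y|\le b+1/|\operatorname{Im}\zeta|.$$

In the upper half of the disc, $\operatorname{Im}\zeta\le-c\operatorname{Im}x/|x|$ for some $c>0$, so $\varphi$ has no zeros there. Furthermore

$$w=\frac{x\xi'}{\xi}\,\frac{Y'}Y+O(x),$$

where $x\xi'/\xi=1+O(x)$ has imaginary part $O(\operatorname{Im}x)$. It follows that $\operatorname{Im}w\ge-O(|x|)$.

(d) *The remainder.* Remove the two discs from the closed upper half-plane, including infinity, choosing their radii so that no zero lies on their boundaries. On the remaining compact set, the given $x^{-k}\varphi$ vanishes only at finitely many points of $(-\infty,-\beta)$. These zeros are simple, and the function is real there. So they stay real under a small change of parameters, and no others appear.

Thus, for nearby solutions, $\varphi$ has no zeros in $\Omega$. On $(-\infty,-\beta)$ the function $w$ is real, apart from simple poles at the zeros $v$ of $\varphi$, with residues $v+\beta<0$. Together with (17) and (c), this shows that $\liminf\operatorname{Im}w\ge0$ at every boundary point other than $\beta$. At $\beta$, part (b) gives $\operatorname{Im}w\ge-o(1/|t|)$. The Phragmén-Lindelöf principle now yields $\operatorname{Im}w\ge0$, as required.

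Consequently, for $\beta>0$ and $\gamma\neq0$, a continuous branch of solutions is positive everywhere or nowhere.

*Step 3. Existence at weak coupling.* Let $\beta>0$, $\gamma\ne0$ and $1+2\kappa>L$. Set

$$\Lambda=tu-ax,\qquad\hat k=k+a,\qquad\nu=L-1+2a,$$

so that $\nu-2\hat k=2\kappa$. If $u=\hat k-\int\tau({\rm d}v)/(z-v)$, then (11) becomes

$$tu'+\frac txu^2-\nu u=\hat k(\hat k-\nu)+\frac{\gamma^2}{G^2x}+\Theta(z),\tag{18}$$

where

$$\Theta(z)=\int\frac{T(v)\,\tau({\rm d}v)}{z-v},\qquad T(v)=\sum_j\frac{\varepsilon_j-\beta}{\varepsilon_j-v}\in(0,L].$$

We solve this as a fixed-point problem. Take any finite positive measure $\tau$ on $(-\infty,\beta]$, form $\Theta$, and regard (18) as an equation for a new function $u=p/\psi$. Its linear form is

$$t\psi'=\frac txp,\qquad tp'=\nu p+\Big(\hat k(\hat k-\nu)+\frac{\gamma^2}{G^2x}+\Theta\Big)\psi.$$

On closed subsectors of $|\arg t|<\pi$, the coefficient matrix is within $O(1/t)$ of a constant matrix with eigenvalues $\hat k$ and $\hat k+2\kappa$. The Volterra equation integrated from infinity along rays therefore has a unique solution with $(\psi,p)\sim t^{\hat k}(1,\hat k)$. This solution is holomorphic in $\Omega$ and depends continuously on $\Theta$.

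On a ray $t=\varrho e^{{\rm i}\theta}$ with $0<\theta<\pi$,

$$\varrho^{\nu+1}\frac{\rm d}{{\rm d}\varrho}\Big[\varrho^{-\nu}\operatorname{Im}(p\bar\psi)\Big]=\operatorname{Im}\Big(\frac{\gamma^2}{G^2x}+\Theta\Big)|\psi|^2-\operatorname{Im}\Big(\frac tx\Big)|p|^2<0.$$

The bracket on the left is $O(\varrho^{-2\kappa})$ at infinity, so it is positive everywhere. Hence $\psi\ne0$ and $\operatorname{Im}u>0$ in the upper half-plane.

A zero of $\psi$ on $(\beta,\infty)$ would give $u$ a pole of positive residue, which contradicts $\operatorname{Im}u>0$. Therefore

$$m:=\hat k-u=\int\frac{\tilde\tau({\rm d}v)}{z-v}$$

for a positive measure $\tilde\tau$ on $(-\infty,\beta]$. In terms of $m$, equation (18) reads

$$-tm'+2\kappa m+m^2=\frac{\gamma^2/G^2+2\beta u^2}x+\Theta.$$

For $z>\beta$, each term on the left is non-negative. Multiplying by $z$ and letting $z\to+\infty$ shows first that $|\tilde\tau|$ is finite, and then that

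$$(1+2\kappa)|\tilde\tau|=\frac{\gamma^2}{G^2}+2\beta\hat k^2+\int T\,{\rm d}\tau\le\frac{\gamma^2}{G^2}+2\beta\hat k^2+L|\tau|.$$

So $\tau\mapsto\tilde\tau$ preserves the set of positive measures of mass at most

$$\frac{\gamma^2/G^2+2\beta\hat k^2}{1+2\kappa-L}.$$

This set is convex and compact in the vague topology, and the map is continuous on it. The Schauder-Tychonoff theorem provides a fixed point $\tau$. Adding an atom of mass $2\beta a$ at $\beta$ gives a measure $\sigma$ that solves (11) and (12).

*Step 4. Identification of the ground state.* Let $\beta>0$ and $\gamma\ne0$. Continue the solution of Step 3 in $G$, using Lemma 1 and Step 2. This gives a positive solution for every $G>0$.

Next, take any positive solution, with $\lambda\ge0$, and continue it analytically in $\lambda$ over $[0,\infty)$. It stays positive, so (12) and (16) give

$$\Lambda_i\le(\varepsilon_i-\beta)k-2\beta a.$$

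Hence $\limsup q_i/\lambda<0$ as $\lambda\to\infty$, for every $i$. In this limit $Q_i/\lambda\to2S_i^y/f_i^-$, and these operators have a simple joint spectrum. For large $\lambda$, exactly one joint eigenvalue therefore has every $q_i$ negative, and it is the ground state.

Any two positive branches thus agree for large $\lambda$, and by analyticity they agree for all $\lambda\ge0$. The energy of this branch is analytic and equals $E_0$ for large $\lambda$. By (5) and continuity, it equals $E_0$ for all $\lambda\ge0$. This proves (i) and (ii) for $\beta>0$ and $\gamma\ne0$.

For $\gamma=0$ or $\beta=0$, part (i) follows by taking a subsequential limit, since the $q_i$ are bounded and positivity passes to limits.

Finally, suppose $\gamma=0$ and (14) holds. By Step 2, a positive solution continues to a positive solution for small $\gamma>0$, where it is unique. This proves (ii). Q.E.D.

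The proof also describes the measure and gives the Bethe equations of the ground state.

**Corollary 1.** Let $\beta>0$ and $\gamma\ne0$. The zeros $v_n$ of $\varphi$ are real and simple, lie below $-\beta$, and accumulate only at $-\beta$. The measure $\sigma$ consists of atoms $|v_n+\beta|$ at the $v_n$, an atom $2\beta a$ at $\beta$, and the density $\pi^{-1}\operatorname{Im}w$ given by (17). The roots satisfy

$$k-\int_{v\ne v_n}\frac{\sigma({\rm d}v)}{v_n-v}=\frac\beta{\beta-v_n}+\frac12\sum_j\frac{v_n+\beta}{v_n-\varepsilon_j}.$$

**Proof:** The description of $\sigma$ follows from Step 2. The left side of the equation is the constant term of $w$ at $v_n$, which is $1+(v_n+\beta)\varphi''/(2\varphi')$. By (15), $\varphi''/\varphi'=P'/P-F'/F$ at that point. Q.E.D.

The energy can be extracted without solving (4). For arbitrary real $\Lambda_j$, the Frobenius recursion for (15) at infinity gives

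$$w=k-\sum_{n\ge0}\mu_nz^{-n-1},$$

where each $\mu_n$ is a polynomial in the $\Lambda_j$. Let $\mathcal K_N$ be the set of real $(\Lambda_j)$ in the box $|q_j|\le\|Q_j\|$ for which both matrices

$$(\mu_{m+n})_{0\le m,n<N},\qquad(\beta\mu_{m+n}-\mu_{m+n+1})_{0\le m,n<N}$$

are positive semidefinite.

**Corollary 2.** Under (14), the minimum and the maximum of the energy (3) over $\mathcal K_N$ converge monotonically to $E_0$ as $N\to\infty$.

**Proof:** The sets $\mathcal K_N$ are compact and nested, and they contain the ground state. Take a point lying in all of them. By Stieltjes' moment theorem, the $\mu_n$ are the moments of a positive measure on $(-\infty,\beta]$. Its support is compact because the series for $w$ converges. So $\Lambda=tw$ is holomorphic in $\Omega$, and (15) forces $\Lambda(\varepsilon_j)=\Lambda_j$. Hence (11) holds, and the point is unique by Proposition 1(ii). Q.E.D.

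**Corollary 3.** Wherever (14) holds, $E_0$ is real-analytic along every line in the parameters $(G,\gamma,\lambda)$.

**Proof:** By Step 2, the analytic branch through the positive solution stays positive locally. By Proposition 1, its energy is $E_0$. Q.E.D.

At $\gamma=\lambda=0$, the values excluded by (14) are $1/G=L-1,L-3,\dots$. These are the Read-Green points, at which the ground-state level of the closed $p+ip$ model has crossings [23, 24].

### 4.2 Continuum limit

**Proposition 2.** Fix $0<\beta<\omega_0<\omega$, $0<\mathcal G_0\le1\le\mathcal G_1$ and $B>0$. There is a constant $K$ with the following property. For every $L$, all distinct levels in $[\omega_0,\omega]$, and all

$$\mathcal G_0\le GL\le\mathcal G_1,\qquad0<\gamma\le B,\qquad0\le\lambda\le B,\tag{19}$$

the ground state of Proposition 1 satisfies

$$\max_i|q_i-q_{\rm mf}(\varepsilon_i)|\le\frac KL,\qquad|E_0-E_{\rm mf}|\le K.$$

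The range (19) includes the critical points, and no regularity of the level distribution is assumed. Since $K$ does not depend on $\gamma$, the bounds persist in the limit $\gamma\to0$.

**Proof:** All constants below depend only on the fixed data. The energy bound is proved in Appendix A. Put $\delta=\Lambda-\Lambda_{\rm mf}$. By (10), it suffices to show that $\delta(\varepsilon_i)=O(1)$.

At infinity, $\delta=-z/2+\delta_\infty+O(1/z)$. Equations (9) and (13) give

$$(1+G)\delta_\infty=E_0-E_{\rm mf}-G\Lambda^{\rm mf}_\infty=O(1).\tag{20}$$

Equation (13) also gives $|\sigma|=O(L)$, and hence $\Lambda_j=O(L)$.

We first confine the support of $\sigma$. To the left of the support, $w$ increases from $k$ to $+\infty$, so it takes the value $(L-1)/2$ at some point $z$. If $|z|$ is large, (11) at that point gives

$$(z-\beta)w'(z)=\kappa^2+O(L^2/|z|).$$

The left side is negative, while $\kappa\ge L/(2\mathcal G_1)$. So $|z|$ is bounded. There is therefore a constant $M$ such that $[-M,\beta]$ contains both the support of $\sigma$ and the cut of $R$.

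Choose circles $\mathcal C_1,\mathcal C_2,\mathcal C_3$ centred at $-M$, with radii

$$M+\beta<r_1<r_3<M+\omega_0,\qquad r_2=r_1^{1/4}r_3^{3/4}.$$

Let $D_n$ be the maximum of $|\delta|$ on $\mathcal C_n$. Each $D_n$ is $O(L)$, so Hadamard's three-circle theorem gives

$$D_2^2\le D_1^{1/2}D_3^{3/2}\le KL^{1/2}D_3^{3/2}.\tag{21}$$

By (7), $h$ has a zero $z_0\in[\beta,\varepsilon_1)$. Write $h=(z-z_0)\tilde h$, where

$$\tilde h(z)=-\frac12\sum_j\frac{F_j}{R_j(\varepsilon_j-z_0)(\varepsilon_j-z)}.$$

On and inside $\mathcal C_2$, we have $\operatorname{Re}(-\tilde h)\ge L/K$. This holds wherever $z_0$ lies, which is what makes the estimate uniform at the transition.

Subtracting (8) from (11) and dividing by $\tilde h$ gives

$$\Phi:=\frac{2(z-z_0)R\,\delta}F=\frac{\delta^2/F+\Lambda'}{\tilde h}+\frac1{\tilde h}\Big(\sum_j\frac{\delta(\varepsilon_j)}{z-\varepsilon_j}-\frac{2L-1}4\Big).$$

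The last term is holomorphic inside $\mathcal C_2$. The function $\Phi$ is holomorphic outside $[-M,\beta]$, and $\Phi=-z+c_0+O(1/z)$ at infinity. By (20), $c_0=O(1)$. For $z$ outside $\mathcal C_2$, Cauchy's formula therefore gives

$$\Phi(z)=-z+c_0+\frac1{2\pi{\rm i}}\oint_{\mathcal C_2}\frac{\delta^2/F+\Lambda'}{\tilde h}\,\frac{{\rm d}\zeta}{z-\zeta}.$$

Since $\Lambda'=O(L)$ on $\mathcal C_2$, we obtain $(z-z_0)\delta=O(1+D_2^2/L)$ on compact sets outside $\mathcal C_2$. As $\delta$ is holomorphic there, the maximum principle removes the factor $z-z_0$. Using (21), we find

$$D_3+\max_i|\delta(\varepsilon_i)|\le K_1\big(1+L^{-1/2}D_3^{3/2}\big)\tag{22}$$

for some constant $K_1$. Hence either $D_3\le2K_1$ or $D_3\ge L/(4K_1^2)$.

Fix $L$ and the levels. The positive solution and the mean-field minimizer are unique on the connected set (19), so $D_3$ is continuous there. For large $L$ the two alternatives are disjoint, and it is enough to verify the first at one point.

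Take $GL=1$, $\lambda=0$ and $\gamma\to0$. At $\gamma=0$, the choice $\chi_x=0$, $\chi_y^2=2\beta$ gives

$$R=z+\beta,\qquad h=\frac{(z-\beta)P'}{2P},\qquad\Lambda_{\rm mf}=0.$$

Here $h(\beta)=0$ and $h(-\beta)>0$, so by convexity this choice is the unique minimizer of (6) with $\chi_x,\chi_y\ge0$. Thus $\Lambda_{\rm mf}\to0$ as $\gamma\to0$. Since $k=-1/2$, equation (20) gives $|\sigma|=O(1)$ for small $\gamma$, and hence $D_3=O(1)$.

For large $L$, the first alternative therefore holds throughout (19), and (22) gives $\delta(\varepsilon_i)=O(1)$. For bounded $L$, the claim follows from $\delta(\varepsilon_i)=O(L)$. Q.E.D.

## 5 Conclusion

For attractive coupling, positivity of one measure selects the ground state from the $2^L$ solutions of the quadratic relations. This gives the exact energy (13) at every system size, and a Bethe Ansatz description of the ground state that needs no curve of complex roots. The solution found in [7] is the large-$L$ limit of the true COE, with an error $O(1/L)$ that is uniform across the phase transition.

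Some questions remain open. For $\beta=0$, and on the resonant set $\gamma=0$, $k+a\in\{0,1,\dots\}$, we have proved existence and the energy formula but not uniqueness. The measure is determined implicitly, and we have no rate for the convergence in Corollary 2. Repulsive coupling is not covered, because the Lee-Yang theorem does not apply to it.

## A Mean-field energy bound

We prove that $|E_0-E_{\rm mf}|\le K$ by adapting the localization argument of [11]. Let $e(A)$ denote the lowest eigenvalue of a Hermitian matrix $A$. The operator

$$H(s,s')=H+G(\mathcal S^x-s)^2+G(\mathcal S^y-s')^2$$

is linear in the spins. Diagonalizing it, with $\chi_x=2\gamma-2Gs$ and $\chi_y=2\lambda-2Gs'$, gives

$$\min_{s,s'}e\big(H(s,s')\big)=E_{\rm mf}+\frac G2\sum_j\varepsilon_j.$$

Since $H\le H(s,s')$, it follows that $E_0\le E_{\rm mf}+O(1)$.

For the reverse bound, let $A$ and $X$ be Hermitian, and put $W_s=(2\pi L)^{-1/4}e^{-(X-s)^2/4L}$. Then

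$$\int W_s^2\,{\rm d}s=1,\qquad\int W_s(X-s)^2W_s\,{\rm d}s=L.$$

Moreover, $\int W_sAW_s\,{\rm d}s$ is the average of $e^{{\rm i}\theta X}Ae^{-{\rm i}\theta X}$ over a centred Gaussian $\theta$ of variance $1/(4L)$. By Taylor's theorem, it differs from $A$ by at most $\|[X,[X,A]]\|/(8L)$ in norm. Taking the expectation in a ground state of $A$ gives

$$\min_se\big(A+G(X-s)^2\big)\le e(A)+GL+\frac{\|[X,[X,A]]\|}{8L}.$$

At a minimum, $s$ is an expectation value of $X$, so $|s|\le\|X\|$.

Apply this first with $A=H$ and $X=\mathcal S^x$. Then apply it with $A=H+G(\mathcal S^x-s)^2$ and $X=\mathcal S^y$, where $s$ is the minimizer from the first step. Commutators of sums of one-site operators have norm $O(L)$, and $G=O(1/L)$. So both double commutators are $O(L)$, and $E_{\rm mf}\le E_0+O(1)$.
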